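\documentclass[oneside,notitlepage,12pt]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\rest}{\restriction}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\G}{\mathbb G}
\newcommand{\C}{\mathcal C}
\newcommand{\uop}{\mathbf\Omega}
\newcommand{\Gurarii}{Gurari\u\i}

\title{The universal operator on the \Gurarii\ space\\ via Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Garbuli\'nska-W\c egrzyn and Kubi\'s on the universal operator on the \Gurarii\ space. The operator is written down explicitly: it deletes the odd coordinates in a subspace of $\ell_\infty$. Its extension property, universality, uniqueness and almost homogeneity all come from one application of Baire's theorem in a compact space of seminorms.

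\noindent
{\bf MSC (2020):} 47A05, 47A65, 46B04, 54E52.

\noindent
{\bf Keywords:} Universal operator, \Gurarii\ space, coupling, Baire category.
\end{abstract}

\tableofcontents

\section{Introduction}

An operator can be universal in several senses, for instance through its restrictions to invariant subspaces, as in Caradus~\cite{Caradus}, or through factorizations, as in Lindenstrauss and Pe\l czy\'nski~\cite{LinPel}. This note deals with the isometric notion studied by Garbuli\'nska-W\c egrzyn and Kubi\'s~\cite{GK}. A nonexpansive operator $S\colon U\to V$ between separable Banach spaces is \emph{isometrically universal} if every nonexpansive operator $T\colon X\to Y$ between separable Banach spaces fits into a commutative square
$$\xymatrix{
U \ar[r]^{S} & V \\
X \ar[u]^i \ar[r]_T & Y \ar[u]_j
}$$
in which $i$ and $j$ are isometric embeddings.

A separable Banach space $W$ is a \emph{\Gurarii\ space} if, for all finite-dimensional spaces $X_0\subseteq X$ and all $\eps>0$, each isometric embedding of $X_0$ into $W$ extends to an $\eps$-embedding of $X$ into $W$. Such a space exists~\cite{Gurarii} and is unique up to isometry~\cite{Lusky,KS}; we denote it by $\G$. The analogous condition for operators, recalled in Section~\ref{SecG}, is called the \emph{\Gurarii\ property}. We give a new proof of the following result.

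\begin{theorem}[\cite{GK}]\label{Main}
There is a nonexpansive operator $\uop\colon\G\to\G$ with the \Gurarii\ property. It is isometrically universal, almost homogeneous and surjective, and its kernel is isometric to $\G$. Every operator between separable Banach spaces that has the \Gurarii\ property is isometric to $\uop$.
\end{theorem}

In \cite{GK}, the operator is the limit of a sequence of rational operators built by pushouts. Universality and uniqueness are then proved by two inductions with summable errors, the second being a back-and-forth argument as in~\cite{KS}. Another construction is given in~\cite{CGK}; it is identified with $\uop$ in~\cite{GK2}, again by back-and-forth. Lupini~\cite{Lupini} obtains $\uop$ from a general theory of Fra\"\i ss\'e limits. Banakh and Garbuli\'nska-W\c egrzyn~\cite{BG} use Theorem~\ref{Main} to show that the copies of $\uop$ are generic among the nonexpansive operators on $\G$. Universality alone is easy to achieve, by a remark of Wojtaszczyk recorded in~\cite{GK2}, so the substance of the theorem lies in the \Gurarii\ property and its consequences.

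Our proof has two steps. First, we define $\uop$ by a formula and check a special case of the \Gurarii\ property with the Hahn--Banach theorem. No rational norms or inductive amalgamations are needed. Second, we consider the compact space of all ways of placing a given operator $T$ together with $\uop$ inside a larger operator, and we show that generically $T$ lands inside $\uop$. This gives universality and the full \Gurarii\ property. If $T$ has the \Gurarii\ property too, then generically each operator lands inside the other, which gives uniqueness and almost homogeneity. There is no back-and-forth construction and no series of errors to control.

The ingredients have the following sources. The spaces in Section~\ref{SecConstr} are given by representing matrices in the sense of Lazar and Lindenstrauss~\cite{LL}. Describing $\G$ by a matrix with dense columns is a classical idea; see \cite{LL,Lusky}, and \cite{Wojt} for projections on $\G$. An abstract description of $\uop$ as a restriction map is in~\cite{Lupini}. Lemma~\ref{Glue} is the correction lemma of \cite{KS,CGK,GK}, and we include its proof. Compact spaces of amalgams appear in Uspenskij~\cite{Usp} and in Ben Yaacov~\cite{BY}, who uses them to streamline back-and-forth arguments. Ben Yaacov and Henson~\cite{BYH} characterize \Gurarii\ spaces by the density of realized seminorms, which is close to the density step in Lemma~\ref{Generic}. Finally, obtaining an isomorphism from two residual sets is the method of Burton and Rothstein for the theorems of Sinai and Ornstein in ergodic theory; see~\cite{BKS}. Our contribution is the explicit model of $\uop$ and the adaptation of this method to operators.

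\section{Preliminaries}

All spaces are real, and $B_X$ is the closed unit ball of $X$. An operator is \emph{nonexpansive} if its norm is at most $1$. For $\eps\geq0$, a linear map $f$ is an \emph{$\eps$-embedding} if
$$\bigl|\,\norm{fx}-\norm x\,\bigr|\leq\eps\norm x\qquad\text{for all }x.$$

Throughout this section, $T\colon X\to Y$ and $S\colon U\to V$ are nonexpansive operators between Banach spaces. We call $T$ \emph{separable}, or \emph{finite-dimensional}, if both $X$ and $Y$ are. Subspaces $X_0\subseteq X$ and $Y_0\subseteq Y$ with $T[X_0]\subseteq Y_0$ determine a \emph{restriction} $T_0\colon X_0\to Y_0$, and $T$ is then an \emph{extension} of $T_0$. An \emph{embedding} of $T$ into $S$ is a pair of isometric embeddings $i\colon X\to U$, $j\colon Y\to V$ with $Si=jT$. If both are onto, the pair is an \emph{isometry}, and $T$ is \emph{isometric} to $S$.

\subsection{Couplings}

A \emph{coupling} of $T$ and $S$ is a pair $(p,q)$ of seminorms, $p$ on $X\oplus U$ and $q$ on $Y\oplus V$, which agree with the given norms on the four summands and satisfy
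\begin{equation}\label{Compat}
q(Tx,Su)\leq p(x,u)\qquad(x\in X,\ u\in U).
\end{equation}
Let $\C(T,S)$ be the set of all couplings, with the topology of pointwise convergence. We always have $p(x,u)\leq\norm x+\norm u$, and similarly for $q$. Hence $\C(T,S)$ is a closed subset of a product of compact intervals. It is therefore a compact Hausdorff space, and Baire's theorem applies to it.

The first lemma turns almost isometric maps into a coupling. The second turns a suitable coupling into isometric maps.

\begin{lemma}[cf.\ \cite{KS,CGK,GK}]\label{Glue}
Let $T_0\colon X_0\to Y_0$ be a restriction of $T$ and let $\eps\geq0$. Suppose $f\colon X_0\to U$ and $g\colon Y_0\to V$ are $\eps$-embeddings with $\norm{Sf-gT_0}\leq\eps$. Then some coupling $(p,q)$ of $T$ and $S$ satisfies
$$p(x,-fx)\leq2\eps\norm x,\qquad q(y,-gy)\leq\eps\norm y\qquad(x\in X_0,\ y\in Y_0).$$
\end{lemma}

\begin{proof}
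Define seminorms by
\begin{align*}
p(x,u)&=\inf_{w\in X_0}\bigl(\norm{x-w}+\norm{u+fw}+2\eps\norm w\bigr),\\
q(y,v)&=\inf_{z\in Y_0}\bigl(\norm{y-z}+\norm{v+gz}+\eps\norm z\bigr).
\end{align*}
Taking $w=x$ and $z=y$ gives the required estimates. Taking $w=0$ gives $p(x,0)\leq\norm x$ and $p(0,u)\leq\norm u$. The reverse inequalities follow from the triangle inequality, because $\norm{fw}+\eps\norm w\geq\norm w$ and $\norm w+\eps\norm w\geq\norm{fw}$. The same applies to $q$. Finally, for $w\in X_0$ the choice $z=Tw$ yields
\begin{align*}
q(Tx,Su)&\leq\norm{Tx-Tw}+\norm{Su+gTw}+\eps\norm{Tw}\\
&\leq\norm{x-w}+\norm{u+fw}+2\eps\norm w,
\end{align*}
which proves \eqref{Compat}.
\end{proof}

We say that $S$ is \emph{dense} in the coupling $(p,q)$ if $U$ is $p$-dense in $X\oplus U$ and $V$ is $q$-dense in $Y\oplus V$. Density of $T$ is defined symmetrically.

\begin{lemma}\label{Read}
If $S$ is dense in $(p,q)$, then there is an embedding $(I,J)$ of $T$ into $S$ such that $p(x,u)=\norm{Ix+u}$ and $q(y,v)=\norm{Jy+v}$. If $T$ is also dense in $(p,q)$, then $(I,J)$ is an isometry.
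\end{lemma}

\begin{proof}
The copy of $U$ in the normed space $(X\oplus U)/\ker p$ is complete and dense, so it is the whole space. Let $I\colon X\to U$ be the canonical isometric embedding of $X$ into this quotient, and define $J$ in the same way. The formulas for $p$ and $q$ follow, and
$$\norm{JTx-SIx}=q(Tx,-SIx)\leq p(x,-Ix)=0.$$
If $T$ is dense, then $X$ and $Y$ also fill the two quotients, so $I$ and $J$ are onto.
\end{proof}

\subsection{The \Gurarii\ property}\label{SecG}

Following \cite{GK}, we say that $S$ has the \emph{\Gurarii\ property} if it satisfies the following condition.
\begin{enumerate}
\item[($G$)] Let $T\colon X\to Y$ be a finite-dimensional nonexpansive operator, let $T_0\colon X_0\to Y_0$ be a restriction of $T$, and let $(i,j)$ be an embedding of $T_0$ into $S$. Then for each $\eps>0$ there are $\eps$-embeddings $f\colon X\to U$ and $g\colon Y\to V$ with
$$\norm{f\rest X_0-i}\leq\eps,\qquad\norm{g\rest Y_0-j}\leq\eps,\qquad\norm{Sf-gT}\leq\eps.$$
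\end{enumerate}
In \cite{GK}, $\eps$-embeddings are also required to be nonexpansive. This makes no difference, since we shall see that for separable $S$ the maps $f$ and $g$ can be taken isometric. We shall work with a special case of ($G$).
\begin{enumerate}
\item[($G_0$)] There are finite-dimensional restrictions $S_n\colon U_n\to V_n$ of $S$, where the chains $U_0\subseteq U_1\subseteq\cdots$ and $V_0\subseteq V_1\subseteq\cdots$ have dense unions in $U$ and $V$, such that ($G$) holds whenever $T_0$ is one of the $S_n$ and $i,j$ are the inclusions.
\end{enumerate}
Every separable operator has such a chain of restrictions, so for separable operators ($G$) implies ($G_0$).

\section{The construction}\label{SecConstr}

Sequences are indexed by $\{0,1,2,\dots\}$, and $E$ is the set of even indices. Let $D$ be the countable set of finitely supported rational sequences of $\ell_1$-norm at most $1$. Fix $a_0,a_1,\ldots\in D$ such that:
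\begin{enumerate}
\item[(a)] $a_k$ is supported in $\{m\colon m<k\}$, and also in $E$ when $k$ is even;
\item[(b)] each $a\in D$ equals $a_k$ for infinitely many odd $k$, and each $a\in D$ supported in $E$ equals $a_k$ for infinitely many even $k$.
\end{enumerate}
To obtain such a sequence, list the relevant elements along the odd and the even indices with infinite repetition, and replace by $0$ every term that violates~(a).

Writing $\langle a,u\rangle=\sum_m a(m)u(m)$, put
\begin{align*}
U_n&=\{u\in\ell_\infty\colon u(k)=\langle a_k,u\rangle\text{ for all }k\geq n\},\\
V_n&=\{v\in\ell_\infty(E)\colon v(k)=\langle a_k,v\rangle\text{ for all even }k\geq n\}.
\end{align*}
The coordinates below $n$ of an element of $U_n$ can be prescribed arbitrarily. They determine the later coordinates, each of which is an absolutely convex combination of earlier ones. Thus the coordinates below $n$ identify $U_n$ isometrically with $\ell_\infty^n$. Likewise, the even coordinates below $n$ identify $V_n$ with $\ell_\infty^{\lceil n/2\rceil}$.

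Both sequences of spaces increase. Let $U\subseteq\ell_\infty$ and $V\subseteq\ell_\infty(E)$ be the closures of their unions, and define
$$\uop\colon U\to V,\qquad\uop u=u\rest E.$$
By (a), this nonexpansive map does send $U_n$ into $V_n$. Let $\uop_n\colon U_n\to V_n$ be its restriction.

\begin{proposition}\label{Model}
The operator $\uop$ satisfies {\rm($G_0$)}.
\end{proposition}

\begin{proof}
Fix $n$, $\eps>0$ and a finite-dimensional nonexpansive extension $T\colon X\to Y$ of $\uop_n$. Call $\phi\in B_{X^*}$ a \emph{$k$th coordinate} if $\phi(u)=u(k)$ for all $u\in U_n$. For even $k$, use the same term for $\psi\in B_{Y^*}$ such that $\psi(v)=v(k)$ on $V_n$. Such functionals exist for every $k$, by the Hahn--Banach theorem.

The restriction map $X^*\to U_n^*=\ell_1^n$ is a nonexpansive linear surjection, and in particular it is open. Hence the functionals in $B_{X^*}$ whose restrictions have rational coefficients are dense in $B_{X^*}$. Each of them agrees on $U_n$ with $\langle a,\cdot\rangle$ for some $a\in D$. By (b) and the definition of $U_n$, it is a $k$th coordinate for infinitely many odd $k$.

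We can therefore choose a finite $\eps$-net in $B_{X^*}$ whose members are $k$th coordinates $\phi_k$ for distinct odd indices $k$. In the same way, choose a finite $\eps$-net in $B_{Y^*}$ whose members are $k$th coordinates $\psi_k$ for distinct even indices $k$. Let $N\geq n$ exceed all these indices. For each unused index $k<N$, pick any $k$th coordinate: $\phi_k\in B_{X^*}$ if $k$ is odd, and $\psi_k\in B_{Y^*}$ if $k$ is even. Finally, for even $k<N$ put $\phi_k=\psi_kT$. This is a $k$th coordinate, because $T$ is a nonexpansive extension of $\uop_n$.

Define $f\colon X\to U_N$ and $g\colon Y\to V_N$ by prescribing the coordinates below~$N$:
$$(fx)(k)=\phi_k(x),\qquad(gy)(k)=\psi_k(y).$$
These maps are nonexpansive, and they are $\eps$-embeddings because the $\phi_k$ and the $\psi_k$ include $\eps$-nets of the dual balls. Comparing coordinates below $N$, we see that $f$ is the identity on $U_n$, that $g$ is the identity on $V_n$, and that $\uop f=gT$.
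\end{proof}

\section{Properties}

\subsection{Generic couplings}

In this subsection, $S\colon U\to V$ is any nonexpansive operator satisfying ($G_0$), and $T\colon X\to Y$ is any separable nonexpansive operator.

\begin{lemma}\label{Generic}
The couplings in which $S$ is dense form a residual subset of $\C(T,S)$.
\end{lemma}

\begin{proof}
For $x_0\in X$, $y_0\in Y$ and $\eta>0$, consider the open set
$$O=\bigl\{(p,q)\colon p(x_0,u)<\eta\text{ and }q(y_0,v)<\eta\text{ for some }u\in U,\ v\in V\bigr\}.$$
Let $(x_0,y_0)$ run over a countable dense subset of $X\times Y$, and let $\eta$ run over the positive rationals. Then $S$ is dense in every coupling that lies in all the resulting sets. So it suffices to prove that $O$ is dense.

Fix a coupling $(p,q)$ and a basic neighbourhood of it, given by conditions at finitely many points. All the seminorms involved are $1$-Lipschitz for the sum norms. After shrinking the neighbourhood, we may thus assume that these points lie in $X_0\oplus U_n$ and $Y_0\oplus V_n$, where $S_n\colon U_n\to V_n$ is as in ($G_0$) and $T_0\colon X_0\to Y_0$ is a finite-dimensional restriction of $T$ with $x_0\in X_0$ and $y_0\in Y_0$.

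Consider the finite-dimensional normed spaces
$$X'=(X_0\oplus U_n)/\ker p\supseteq U_n,\qquad Y'=(Y_0\oplus V_n)/\ker q\supseteq V_n.$$
By \eqref{Compat}, the formula $T'[x,u]=[Tx,Su]$ defines a nonexpansive extension $T'\colon X'\to Y'$ of $S_n$. Given $\eps>0$, condition ($G_0$) provides $\eps$-embeddings $f'\colon X'\to U$ and $g'\colon Y'\to V$ that are $\eps$-close to the inclusions on $U_n$ and $V_n$ and satisfy $\norm{Sf'-g'T'}\leq\eps$. The maps $fx=f'[x,0]$ and $gy=g'[y,0]$ satisfy the hypotheses of Lemma~\ref{Glue}. Let $(p_\eps,q_\eps)$ be the coupling which that lemma provides.

For $x\in X_0$ and $u\in U_n$, look at the four numbers
$$p_\eps(x,u),\qquad p_\eps(0,fx+u)=\norm{fx+u},\qquad\norm{f'[x,u]},\qquad p(x,u).$$
The three consecutive differences are bounded in absolute value by $2\eps\norm x$, $\eps\norm u$ and $\eps\,p(x,u)$, respectively. Hence $p_\eps\to p$ pointwise on $X_0\oplus U_n$ as $\eps\to0$. In the same way, $q_\eps\to q$ pointwise on $Y_0\oplus V_n$. Moreover,
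$$p_\eps(x_0,-fx_0)\leq2\eps\norm{x_0},\qquad q_\eps(y_0,-gy_0)\leq\eps\norm{y_0}.$$
For small $\eps$, the coupling $(p_\eps,q_\eps)$ therefore lies both in the given neighbourhood and in $O$.
\end{proof}

\begin{theorem}\label{Ext}
Let $(i,j)$ be an embedding into $S$ of a finite-dimensional restriction $T_0\colon X_0\to Y_0$ of $T$, and let $\eps>0$. Then there is an embedding $(I,J)$ of $T$ into $S$ with
$$\norm{I\rest X_0-i}<\eps\qquad\text{and}\qquad\norm{J\rest Y_0-j}<\eps.$$
If $T$ also satisfies {\rm($G_0$)}, then $(I,J)$ can be chosen to be an isometry.
\end{theorem}

\begin{proof}
Fix bases of $X_0$ and $Y_0$, and fix $\delta>0$. The couplings such that $p(x,-ix)<\delta$ and $q(y,-jy)<\delta$ for all basis vectors $x,y$ form an open set. It is nonempty, by Lemma~\ref{Glue} with zero error. By Lemma~\ref{Generic} and Baire's theorem, it contains a coupling in which $S$ is dense. If $T$ satisfies ($G_0$), then Lemma~\ref{Generic} also applies with $S$ and $T$ interchanged, and we can choose a coupling in which both are dense.

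Let $(I,J)$ be given by Lemma~\ref{Read}. On basis vectors we have $\norm{Ix-ix}=p(x,-ix)<\delta$ and $\norm{Jy-jy}=q(y,-jy)<\delta$. This gives the required estimates when $\delta$ is small enough.
\end{proof}

\subsection{Universality, uniqueness and almost homogeneity}

As in \cite{GK}, an operator $S\colon U\to V$ is \emph{almost homogeneous} if, for every $\eps>0$ and every embedding $(i,j)$ into $S$ of a finite-dimensional restriction $S_0\colon X_0\to Y_0$ of $S$, there is an isometry $(I,J)$ of $S$ onto itself with $\norm{I\rest X_0-i}\leq\eps$ and $\norm{J\rest Y_0-j}\leq\eps$.

\begin{corollary}\label{Cor}
\begin{enumerate}
\item[\rm(1)] The operator $\uop$ has the \Gurarii\ property. Moreover, in {\rm($G$)} one can take $f$ and $g$ to be isometric embeddings with $\uop f=gT$.
\item[\rm(2)] It is isometrically universal.
\item[\rm(3)] Every separable operator with the \Gurarii\ property is isometric to $\uop$.
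\item[\rm(4)] It is almost homogeneous.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{Model}, Theorem~\ref{Ext} applies to $S=\uop$. Part (1) is the case of finite-dimensional $T$. Parts (2) and (3) are the case $X_0=0$, $Y_0=0$; for (3), recall that ($G$) implies ($G_0$). Part (4) is the case $T=\uop$.
\end{proof}

\subsection{Domain, co-domain, kernel and range}

We return to the spaces $U$ and $V$ of Section~\ref{SecConstr}.

\begin{theorem}\label{Spaces}
The spaces $U$, $V$ and $\ker\uop$ are \Gurarii\ spaces, and $\uop$ is surjective.
\end{theorem}

\begin{proof}
Let $W$ be one of the three spaces, let $X_0\subseteq X$ be finite-dimensional, and let $i\colon X_0\to W$ be an isometric embedding. It is enough to find, for each $\delta>0$, an isometric embedding $f\colon X\to W$ with $\norm{f\rest X_0-i}<\delta$. Indeed, if $P$ is a fixed projection of $X$ onto $X_0$, then $f+(i-f)P$ is a $\delta\norm P$-embedding that extends $i$.

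For $W=V$, apply Theorem~\ref{Ext} to the operator $0\to X$ and the embedding $(0,i)$ of its restriction $0\to X_0$. For $W=\ker\uop$, apply it to the operator $X\to0$ and the embedding $(i,0)$ of its restriction $X_0\to0$. For $W=U$, use the Hahn--Banach theorem in each coordinate to extend $\uop i$ to a nonexpansive operator $T\colon X\to\ell_\infty(E)$. Then apply Theorem~\ref{Ext} to $T\colon X\to T[X]$ and its restriction $X_0\to T[X_0]$, which is embedded into $\uop$ by $i$ and the inclusion $T[X_0]\subseteq V$.

For surjectivity, extend each $v\in\ell_\infty(E)$ to a sequence $Rv$ by the recursion $(Rv)(k)=\langle a_k,Rv\rangle$ for odd $k$. The map $R$ is a linear isometric embedding that sends $V_n$ into $U_n$. Hence it sends $V$ into $U$, and $\uop Rv=v$ for all $v\in V$.
\end{proof}

Corollary~\ref{Cor} and Theorem~\ref{Spaces} together prove Theorem~\ref{Main}. The uniqueness of the \Gurarii\ space is used only to write $\G$ for each of the three spaces above.

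\end{document}
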